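# An elementary proof of the $t^{(s-1)/2+}$ bound for Sobolev norms of the Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider real solutions of
$$u_t+\partial_x(\Delta u+u^2)=0\quad\text{on }\mathbb R\times\mathbb R^2,\qquad u(0)=u_0. \tag{ZK}$$

**Theorem.** *Let $s>1$ be real and $\beta>(s-1)/2$. If $u_0\in H^s$ and $\|u_0\|_{H^1}\le A$, then $u\in C(\mathbb R,H^s)$ and*
$$\|u(t)\|_{H^s}\le C(s,\beta,A)\big(\|u_0\|_{H^s}+(1+|t|)^\beta\big)\qquad(t\in\mathbb R).$$

This contains Theorem 1 of Côte and Valet [CV], which states the bound $C(1+|t|)^\beta(1+\|u_0\|_{H^s})$ for integers $s\ge2$ and $\beta>(s-1)/2$.

**Previous results.** The proof in [CV] follows the method of Bourgain and Staffilani [S]. It uses the bilinear estimate and dyadic lemmas of Molinet and Pilod [MP], the restriction theorem of Carbery, Kenig and Ziesler, and a further bilinear estimate at negative regularity. The last is proved in five frequency regions, with subregions and an appendix.

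That argument, as written in the arXiv version, gives a larger exponent than the one stated. It bounds the increment of $\|u\|_{H^s}^2$ over one time step by $C(1+\|u\|_{H^s}^{2-\rho/(s-1)})$ with $\rho<1/2$. Iteration then yields $\beta>2(s-1)$. I know of no other proof of the stated range. On $\mathbb R\times\mathbb T$, Nowicki-Koth [N] recently obtained $\beta>4(s-1)$ for even $s$ by the same method.

**What is new.** The proof has two steps.

1. All the harmonic analysis listed above is replaced by Cauchy–Schwarz, the ordinary $L^4$ Strichartz estimate, and a bound for the area where two thickened conics meet (Sections 2–3). This step alone gives $\beta>s-1$ for $s\ge2$, which is already more than the argument of [CV] gives.
2. An integration by parts, expressing that fast waves pass slow waves only once, halves the exponent (Sections 4–6).

No bilinear estimate and no lemma specific to [CV] is quoted. The additive form of the bound and the range $s>1$ come at no extra cost.

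**Credits.** Proposition 2 is a variant of the $L^2$ case of Kinoshita's estimate [K]. He proves his estimate with the nonlinear Loomis–Whitney inequality [BCW] and Whitney decompositions. Lemma 3 is an elementary substitute for that inequality, and the main term of (8) is Kinoshita's transversality determinant. Step 2 is an interaction Morawetz argument [CKSTT, PV], localized in frequency as in Ifrim and Tataru [IT]. Frequency-dependent long time intervals are borrowed from Dodson [D].

## 2. Preliminaries

We use the classical global theory [F]. Equation (ZK) is globally well posed in $H^1$, mass and energy are conserved, and $H^\infty$ data give solutions in $C(\mathbb R,H^\infty)$. In particular $\sup_t\|u(t)\|_{H^1}\le C(A)$. Until the last paragraph we assume $0\ne u_0\in H^\infty$. By time reversal it suffices to take $t\ge0$.

As in [GH], change variables by $(x,y)\mapsto4^{-1/3}(x+\sqrt3y,\,x-\sqrt3y)$. After multiplying $u$ by a constant, the equation becomes
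$$u_t+\mathcal Au+\partial(u^2)=0,\qquad \mathcal A=\partial_x^3+\partial_y^3,\quad \partial=\partial_x+\partial_y .$$
The *mirror image* $u(t,y,x)$ is also a solution.

Fix $\varepsilon\in(0,\frac14)$ with $(s-1)/(2-4\varepsilon)\le\beta$. Put $b=1/(2-\varepsilon)$, so that $b>\frac12$ and $1-b=(1-\varepsilon)b$. By the scaling $\lambda^2u(\lambda^3t,\lambda x,\lambda y)$ we may assume
$$\sup_t\|u(t)\|_{H^1}\le\delta$$
for a small $\delta=\delta(s,\varepsilon)$. Implicit constants depend only on $s,\varepsilon,\delta$. Those multiplying a displayed factor $\delta$ do not depend on $\delta$.

Write $\zeta=(\xi,\eta)$, $\omega(\zeta)=\xi^3+\eta^3$, and
$$\|f\|_{X^{k,a}}=\|\langle\zeta\rangle^k\langle\tau-\omega(\zeta)\rangle^a\hat f\|_{L^2},\qquad X^k=X^{k,b}.$$
Let $X^{k,a}(J)$ be the space of restrictions to a time interval $J$. For $|J|\le1$ and $t\in J$ we have the textbook estimates [T, §2.6]
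$$\|f\|_{X^k(J)}\lesssim\|f(t)\|_{H^k}+\|f_t+\mathcal Af\|_{X^{k,b-1}(J)}, \tag{1}$$
$$\|f\|_{C(J,H^k)}+\|1_Jf\|_{X^{k,1-b}}\lesssim\|f\|_{X^k(J)}.$$
The Strichartz estimate $\|e^{-t\mathcal A}f\|_{L^5(\mathbb R^3)}\lesssim\|f\|_2$ [LP] gives $X^0\subset L^2\cap L^5\subset L^4$.

The next lemma is standard; we include its proof.

**Lemma 1.** *We have $\|\nabla(fg)\|_{L^2}\lesssim\|f\|_{X^1}\|g\|_{X^0}$. For $k\ge1$,*
$$\|\partial(fg)\|_{L^2H^k}\lesssim\|f\|_{X^1}\|g\|_{X^k}+\|f\|_{X^k}\|g\|_{X^1}.$$

*Proof.* We may assume $\hat f,\hat g\ge0$. Let $\zeta$ be the frequency of $fg$ and $\zeta_1$ that of $f$. Where $|\zeta|\le10|\zeta_1|$, use $X^0\subset L^4$. Elsewhere, Cauchy–Schwarz reduces the first claim to the boundedness of
$$|\zeta|^2\int_{|\zeta_1|<|\zeta|/10}\langle\eta_1\rangle^{-2}\langle\tau-\omega(\zeta_1)-\omega(\zeta-\zeta_1)\rangle^{-2b}\,d\zeta_1,$$
where by symmetry $|\xi|\ge|\eta|$. The expression in the second bracket has $\xi_1$-derivative $3\xi(\xi-2\xi_1)\sim|\zeta|^2$. Integrate first in $\xi_1$, then in $\eta_1$. The second claim follows from $\langle\zeta\rangle^k\lesssim\langle\zeta_1\rangle^k+\langle\zeta-\zeta_1\rangle^k$. ∎

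By (1) and Lemma 1, the quantity $Z=\|\partial(u^2)\|_{L^2(J,H^1)}$ satisfies $Z\lesssim(\delta+Z)^2$. Continuity in $J$ gives $Z\lesssim\delta^2$, so $\|u\|_{X^1(J)}\lesssim\delta$. Applying the same two estimates again and absorbing, we get
$$\|u\|_{X^k(J)}+\|\partial(u^2)\|_{L^2(J,H^k)}\lesssim\|u(t)\|_{H^k}\qquad(k\in\{1,s\},\ t\in J,\ |J|\le 1). \tag{2}$$

## 3. The trilinear estimate

On $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$ put
$$R=\max_j|\zeta_j|,\qquad\theta=\max_j\frac{|\xi_j+\eta_j|}{|\zeta_j|},\qquad\Omega=\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3=\tfrac13\sum_j\omega(\zeta_j).$$

The weight $\theta$ arises in energy estimates. If $m$ is even and $|m|+|\zeta||\nabla m|\lesssim1$ for $|\zeta|\le R$, then
$$\Big|\sum_j(\xi_j+\eta_j)m(\zeta_j)\Big|\lesssim\theta\min_j|\zeta_j|. \tag{3}$$
Indeed, let $\zeta_3$ be the smallest frequency. The sum equals
$$(\xi_1+\eta_1)\big(m(\zeta_1)-m(\zeta_1+\zeta_3)\big)+(\xi_3+\eta_3)\big(m(\zeta_3)-m(\zeta_2)\big),$$
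and the first difference is $O(|\zeta_3|/|\zeta_1|)$.

**Proposition 2.** *With integration over $\Gamma$ and $\tau_1+\tau_2+\tau_3=0$,*
$$\int\theta R\,|\hat f_1\hat f_2\hat f_3|\lesssim\|f_1\|_{X^0}\|f_2\|_{X^0}\|f_3\|_{X^0}, \tag{4}$$
$$\int\theta R^{1-\varepsilon}|\hat f_1\hat f_2\hat f_3|\lesssim\|f_1\|_{X^0}\|f_2\|_{X^0}\|f_3\|_{X^{0,1-b}}. \tag{5}$$

The proof rests on two short lemmas.

**Lemma 3.** *For $E\subset\Gamma$, let $Z(\zeta_1,\zeta')$ be the set of $\zeta\in\mathbb R^2$ such that both $(\zeta_1,\zeta,-\zeta_1-\zeta)$ and $(-\zeta-\zeta',\zeta,\zeta')$ lie in $E$. For $F_j\ge0$,*
$$\int_EF_1(\zeta_1)F_2(\zeta_2)F_3(\zeta_3)\le\sup_{\zeta_1,\zeta'}|Z(\zeta_1,\zeta')|^{1/2}\prod_j\|F_j\|_2 .$$

*Proof.* Apply Cauchy–Schwarz in $\zeta_2=\zeta$ and expand the square. This gives an integral, over pairs of triples $(\zeta_1,\zeta,\zeta_3)$ and $(\zeta_1',\zeta,\zeta_3')$ in $E$, of
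$$F_1(\zeta_1)F_3(\zeta_3)F_1(\zeta_1')F_3(\zeta_3')\le\tfrac12F_1(\zeta_1)^2F_3(\zeta_3')^2+\tfrac12F_1(\zeta_1')^2F_3(\zeta_3)^2 .$$
The two terms contribute equally. In the first, use $\zeta_1,\zeta_3',\zeta$ as variables and integrate in $\zeta$ first. ∎

**Lemma 4.** *Let $g,\tilde g$ be real polynomials of degree at most two in $(\xi,\eta)$, and let $H=g_\eta\partial_\xi-g_\xi\partial_\eta$. For $j\in\{1,2,3\}$, $\mu>0$ and $c\in\mathbb R$,*
$$\big|\{|g-c|\le1,\ |\tilde g-c|\le1,\ |H^j\tilde g|>\mu\}\big|\le C\mu^{-1/j},$$
*where $C$ is absolute.*

*Proof.* The field $H$ is tangent to the level curves of $g$ and has length $|\nabla g|$. By the coarea formula, the area element is $dg\,d\ell$, where $\ell$ is the time of the flow of $H$.

The polynomial $H^j\tilde g=d^j\tilde g/d\ell^j$ has degree at most two. So on almost every level conic, the set $|H^j\tilde g|>\mu$ consists of $O(1)$ arcs. On each arc use van der Corput's sublevel bound [CCW]: if $|\phi^{(j)}|\ge\mu$ on an interval, then $|\{|\phi|\le1\}|\le C_j\mu^{-1/j}$ there. ∎

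*Proof of Proposition 2.* The embedding $X^0\subset L^4$ gives
$$\int|\hat f_1\hat f_2\hat f_3|\lesssim\|f_1\|_{X^0}\|f_2\|_{X^0}\|f_3\|_{L^2}.$$
Hölder's inequality between this and (4) gives (5).

Put $\lambda_j=\tau_j-\omega(\zeta_j)$, so that $\sum\lambda_j=-3\Omega$. In the region $\theta R\lesssim\langle\Omega\rangle^{1/2}$ we have $\theta R\lesssim\max\langle\lambda_j\rangle^b$, and the same $L^4$ bound proves (4). We may therefore assume
$$\langle\Omega\rangle\le c_1\theta^2R^2, \tag{6}$$
with $c_1$ small. In particular $R$ is large and $\theta\gtrsim1/R$.

By symmetry, assume $|\xi_1|\ge|\xi_2|\ge|\xi_3|$ and $|\xi_1|\ge|\eta_j|$ for all $j$. Then $|\xi_1|\sim|\xi_2|\sim R$. By Cauchy–Schwarz over dyadic pieces of $f_1$ and $f_2$, we may fix a dyadic $N\sim R$.

Let $F_{j,n}(\zeta)$ be the $L^2$ norm of $\hat f_j(\cdot,\zeta)$ over $\lambda_j\in[n,n+1)$. Since $b>\frac12$, we have $\sum_n\|F_{j,n}\|_2\lesssim\|f_j\|_{X^0}$. Fixing the three unit intervals confines $\Omega$ to a set $|\Omega+c|\le1$. So it suffices to prove
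$$\int_E\theta N\,F_1F_2F_3\lesssim\prod_j\|F_j\|_2,$$
where $E\subset\Gamma$ is defined by $|\Omega+c|\le1$ and the restrictions above.

We apply Lemma 3 to pieces of $E$. Fix $\zeta_1$ and $\zeta'=(\xi',\eta')$, and write $\zeta_3=-\zeta_1-\zeta$. On $Z=Z(\zeta_1,\zeta')$ we have $|g-c|\le1$ and $|\tilde g-c|\le1$, where
$$g=\xi_1\xi(\xi+\xi_1)+\eta_1\eta(\eta+\eta_1),\qquad\tilde g=\xi'\xi(\xi+\xi')+\eta'\eta(\eta+\eta').$$
Put
$$U=2\xi+\xi_1=-\xi_1-2\xi_3,\qquad V=2\eta+\eta_1=-\eta_1-2\eta_3,\qquad d=\xi'\eta_1-\eta'\xi_1.$$
Then $H=\eta_1V\partial_\xi-\xi_1U\partial_\eta$, so $HU=2\eta_1V$, $HV=-2\xi_1U$, and
$$H\tilde g=\xi'(2\xi+\xi')\eta_1V-\eta'(2\eta+\eta')\xi_1U .$$
Direct computation gives
$$UH^2\tilde g-2\eta_1V\,H\tilde g=2\eta'\xi_1^2U^3+O(|\xi'|N^5), \tag{7}$$
$$H\tilde g=\tfrac12d\,(3\xi_1\eta_1+UV)+O(N^3|\zeta'-\zeta_3|), \tag{8}$$
$$H^3\tilde g+4\xi_1\eta_1H\tilde g=-12\,\xi_1\eta_1\,d\,UV. \tag{9}$$
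For (8), check that equality holds with no error when $\zeta'=\zeta_3$. For (9), note that $H\tilde g$ is $d\,UV$ plus a linear form in $U,V$. The operator $H^2$ multiplies linear forms by $-4\xi_1\eta_1$ and multiplies $UV$ by $-16\xi_1\eta_1$.

*Case 1: $|\zeta_3|\le1$.* Here $|g_\xi|=|\xi_1U|\sim N^2$ and $|\eta+\eta_1|\le1$. Hence $|Z|\lesssim N^{-2}$, as required.

*Case 2: $|\zeta_3|>1$ and $|\xi_3|\le c_0|\eta_3|$,* where $c_0$ is a small absolute constant, fixed before $c_1$. Then $|U|\sim N$, and $\zeta'$ satisfies the same conditions as $\zeta_3$. The right side of (7) therefore has size $\gtrsim N^5$. So at each point of $Z$, either $|H^2\tilde g|\gtrsim N^4$ or $|H\tilde g|\gtrsim N^3$. Lemma 4 gives $|Z|\lesssim N^{-2}$.

*Case 3: $|\zeta_3|>1$ and $|\xi_3|>c_0|\eta_3|$.* Localize dyadically to $|\zeta_3|\sim K$ and $\theta\sim\vartheta$. Since $|\xi_1\xi_2\xi_3|\sim N^2K$, (6) forces $|\eta_1\eta_2\eta_3|\sim N^2K$. Hence $|\xi_1\eta_1|\sim N^2$.

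The slopes $a_j=\eta_j/\xi_j$ are bounded. They differ from each other by $O(|\zeta_1\wedge\zeta_3|/(NK))$, and (6) gives $|1+a_1a_2a_3|\lesssim c_1\theta$. Thus
$$\theta\le\max_j|1+a_j|\lesssim\max_j|1+a_j^3|\lesssim c_1\theta+\frac{|\zeta_1\wedge\zeta_3|}{NK},$$
so $|\zeta_1\wedge\zeta_3|\gtrsim\vartheta NK$.

The frequency $\zeta_3$ lies in a rectangle with sides $O(K)$ and $O(\vartheta K)$. Cut it into $O(1/\vartheta)$ squares of side $c_2\vartheta K$, with $c_2$ small, and restrict the third frequency in $E$ to one square. On $Z$ we then have $|\zeta'-\zeta_3|\lesssim c_2\vartheta K$, so $|d|\gtrsim\vartheta NK$. At each point of $Z$ there are two possibilities.

- If $|3\xi_1\eta_1+UV|\ge|\xi_1\eta_1|$, then (8) gives $|H\tilde g|\gtrsim\vartheta KN^3\gtrsim KN^2$.
- Otherwise $UV/(\xi_1\eta_1)\in(-4,-2)$. Since $UV=\xi_1\eta_1+O(NK)$, this forces $K\sim N$. By (9), either $|H^3\tilde g|\gtrsim\vartheta N^6$ or $|H\tilde g|\gtrsim\vartheta N^4\gtrsim KN^2$.

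Lemma 4 gives $|Z|\lesssim N^{-2}(K^{-1}+\vartheta^{-1/3}1_{K\sim N})$. Summing over the squares by Cauchy–Schwarz costs $\vartheta^{-1/2}$. The constant in Case 3 is therefore at most a multiple of
$$\sum_{\vartheta\lesssim1,\ K\ge1\ \text{dyadic}}\vartheta^{1/2}\big(K^{-1/2}+\vartheta^{-1/6}1_{K\sim N}\big)\lesssim1.\qquad∎$$

**Remark (not used below).** Polynomial growth already follows. Let $s\ge2$. By (3), the cubic form $\frac d{dt}\|u\|_{\dot H^s}^2$ has symbol $O(\theta R^{2s}\min|\zeta_j|)$. By (5), interpolation and (2), the increment over $J=[n,n+1]$ is
$$\lesssim\|u\|_{X^1(J)}\|u\|_{X^{s-(1-\varepsilon)/2}(J)}^2\lesssim\|u(n)\|_{H^s}^{2-(1-\varepsilon)/(s-1)}.$$
Summing over $n$ gives every exponent $\beta>s-1$.

## 4. Fast and slow waves

Here is the plan for the rest of the proof. Every interacting triple of frequencies of size at most about $N$, with largest frequency about $N$, contains a fast wave and a slow wave whose velocities differ by about $N^2$. The energy flux is essentially $N^{-1}$ times their overlap $B_N(t)$ on strips of width $N^2$. We show that $B_N$ is bounded in $L^2_t$. The flux over a time $T$ then carries a factor $T^{1/2}/N$ in place of $T/N$.

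Fix an integer $T\ge1$. From now on $J$ denotes an interval $[n,n+1]\subset[0,T]$ with $n\in\mathbb Z$. For $k\in\{1,s\}$ and real $N\ge1$ put
$$Y_1=1,\qquad Y_s=\sup_{[0,T]}\|u(t)\|_{H^s},\qquad\gamma_N=N^{-k}Y_k .$$
Estimates containing $\gamma_N$ hold for both values of $k$. No implicit constant depends on $T$.

Fix real even functions $p,q\in C_c^\infty(\mathbb R^2)$ such that

- $p=1$ on $\{5\le|\xi|\le6,\ |\eta|\le6\}$, and $p=0$ for $|\xi|\le4.5$;
- $q=1$ on $\{|\xi|\le3,\ |\eta|\le6\}$, and $q=0$ for $|\xi|\ge3.5$.

Let $P,Q$ be the multipliers with symbols $p(\zeta/N),q(\zeta/N)$. The fast part $v=Pu$ and the slow part $w=Qu$ satisfy
$$\begin{aligned}w_t+\mathcal Aw+\partial(w^2)&=\partial r,& r&=w^2-Q(u^2),\\ v_t+\mathcal Av+2\partial(wv)&=\partial\tilde r,&\tilde r&=2wv-P(u^2).\end{aligned}$$

As bilinear expressions in $u$, both $r$ and $\tilde r$ have symmetric symbols with gradient $O(1/N)$. These symbols vanish when either input frequency is zero, and when both are $\ll N$. They are therefore bounded by a multiple of
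$$N^{-1}\min(|\zeta_1|,|\zeta_2|)\,1_{\max(|\zeta_1|,|\zeta_2|)\gtrsim N}\lesssim N^{-2}|\zeta_1||\zeta_2| .$$
Use the first bound with (5), duality and $|\xi_3+\eta_3|\le\theta R$. Use the second with $X^0\subset L^4$. By (2) we obtain
$$\|\partial r\|_{X^{0,b-1}(J)}+\|\partial\tilde r\|_{X^{0,b-1}(J)}\lesssim N^{-1+\varepsilon}\gamma_N,\qquad\|r\|_{L^2(J\times\mathbb R^2)}\lesssim N^{-2}. \tag{10}$$

Choose an even Schwartz function $\chi>0$ with
$$\operatorname{supp}\hat\chi\subset[-1,1],\qquad\int\chi^3=1,\qquad|\chi^{(j)}|\le\delta\chi\quad(1\le j\le4).$$
For example, convolve a nonnegative even band-limited Schwartz function with four copies of $e^{-\delta|x|}$, and normalize. Put $\chi_h(x)=\chi(x/N^2-h)$ and define the overlap by
$$B_N(t)^2=\int_{\mathbb R}\|\chi_hv(t)\|_2^2\,\|\chi_hw(t)\|_{H^1}^2\,dh .$$

At frequencies $O(N)$, a shift of $\xi$ by $O(N^{-2})$ changes $\omega$ by $O(1)$. Expand $\chi$ as a Fourier integral, and use Minkowski's inequality or Plancherel in $h$. For $f$ with spatial frequencies $O(N)$ and $|a|\le1$, this gives
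$$\sup_h\|\chi_hf\|_{X^{0,a}}+\|\chi_hf\|_{L^2_hX^{0,a}}\lesssim\|f\|_{X^{0,a}}. \tag{11}$$

**Lemma 5.** *For every $t\in J$,*
$$\Big\|\,\|\chi_hv\|_{X^0(J)}\|\chi_hw\|_{X^1(J)}\Big\|_{L^2_h}\lesssim B_N(t)+N^{-1+\varepsilon}\gamma_N .$$

*Proof.* The function $G=\chi_hw$ has frequencies $O(N)$ and satisfies
$$G_t+\mathcal AG=-\partial(wG)+\chi_h\partial r+[\mathcal A,\chi_h](G/\chi_h)+(\chi_h'/\chi_h)\,wG .$$
The third term is a second-order operator applied to $G$. Its coefficients and their first derivatives are $O(\delta N^{-2})$. Also $\|w\|_{W^{1,\infty}}\lesssim\delta N$. So the last two terms have $H^1$ norm $O(\delta\|G\|_{H^1})$. By Lemma 1, the first term has $L^2(J,H^1)$ norm $O(\delta\|G\|_{X^1(J)})$.

Absorb these three terms in (1). Using (11), and (10) with $k=1$, we get
$$\|\chi_hw\|_{X^1(J)}\lesssim\|\chi_hw(t)\|_{H^1}+N^{-1+\varepsilon}\lesssim1 .$$
The same argument in $X^0$ gives
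$$\|\chi_hv\|_{X^0(J)}\lesssim\|\chi_hv(t)\|_2+\|\chi_h\partial\tilde r\|_{X^{0,b-1}(J)} .$$
The two terms on the right have $L^2_h$ norms $O(\gamma_N)$ and $O(N^{-1+\varepsilon}\gamma_N)$, by (10) and (11). Multiply the two estimates. ∎

Call $I\subset[0,T]$ an *$N$-interval* if it has integer endpoints and $|I|\le N^{2-4\varepsilon}$. Put
$$S_k=\sup\gamma_N^{-1}\|B_N\|_{L^2(I)},$$
where the supremum is over all $N\ge1$, all $N$-intervals $I$, and both $u$ and its mirror image. Since $B_N\lesssim\gamma_N$, we have $S_k\lesssim T^{1/2}<\infty$.

## 5. The overlap controls the flux

For a smooth symbol $\sigma$ on $(\mathbb R^2)^3$ and $z=(x,y)$, let
$$\mathcal T_\sigma(f_1,f_2,f_3)(z)=\int e^{iz\cdot(\zeta_1+\zeta_2+\zeta_3)}\sigma\prod_j\hat f_j(\zeta_j)\,d\zeta_j .$$
Call $\mathcal T_\sigma(u,u,u)$ an *$M$-flux* if

- $|\sigma|\lesssim M$ and $|\nabla\sigma|\lesssim1$;
- $\min|\zeta_j|\lesssim M\lesssim\max|\zeta_j|$ on the support of $\sigma$;
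- $|\sigma|\lesssim\theta\min|\zeta_j|$ on $\Gamma$.

Let $L=1-\partial_x^2+\partial_x\partial_y-\partial_y^2$, so that $\mathcal A=\partial(1-L)$. We need just two $M$-fluxes, both formed with $N=M$:
$$v\,P\partial(u^2)\qquad\text{and}\qquad M^{-2}Lw\,\partial r. \tag{12}$$
Their symmetrized symbols clearly satisfy the first two conditions. On $\Gamma$ they are constant multiples of
$$\sum_j(\xi_j+\eta_j)p_j^2\qquad\text{and}\qquad\sum_j(\xi_j+\eta_j)m_jq_j^2-q_1q_2q_3\sum_j(\xi_j+\eta_j)m_j,$$
where $p_j,q_j,m_j$ are the symbols of $P,Q,M^{-2}L$ at $\zeta_j$. So (3) gives the third condition. In the first example, $p$ may be any real even function in $C_c^\infty(\mathbb R^2\setminus0)$.

Call $\Phi(t,x)$ an *$M$-weight* if its Fourier transform in $x$ is supported in $|\kappa|\le2M^{-2}$ and
$$\|\Phi\|_\infty+\|\Phi_x\|_{L^\infty_tL^1_x}+\sup_J\|\Phi_t\|_{L^2(J,L^\infty)}\lesssim1 .$$
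Then $|\partial_x^j\Phi|\lesssim M^{-2j}$ and $\|\kappa\hat\Phi\|_{L^1_\kappa}\lesssim M^{-2}$.

**Lemma 6.** *Let $M$ exceed a large constant. For an $M$-flux, an $M$-weight and an $M$-interval,*
$$\Big|\int_I\!\int\Phi\,\mathcal T_\sigma(u,u,u)\,dz\,dt\Big|\lesssim M^{-\varepsilon}\gamma_M^2(1+S_k).$$

*Proof.* **Frequency localization.** Consider the open set
$$\mathcal R=\{5<|\xi_1|<6,\ \ 2<|\xi_2|<6,\ \ |\xi_3|<3,\ \ |\eta_j|<6\text{ for all }j\}.$$
Up to permutation and mirror symmetry, every point of $\Gamma\setminus0$ lies in a dilate $N\mathcal R$: scale its largest coordinate to have modulus $5.5$.

Only triples with $|\sum\zeta_j|\le 2M^{-2}$ and $\max|\zeta_j|\gtrsim M$ contribute. For large $M$ they lie in a thin conic neighbourhood of $\Gamma$. By compactness and dyadic scaling, a smooth partition of unity splits $\sigma$ there into pieces supported in such sets $N\mathcal R$. Here $N\gtrsim M$, there are $O(1)$ pieces per dyadic range, and each piece satisfies the three conditions above.

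Let $\sigma$ now be one piece, supported in $N\mathcal R$. Mirrored pieces are treated identically, with mirrored $p,q$ and with $\chi_h(y)$. We have $\mathcal T_\sigma(u,u,u)=\mathcal T_\sigma(v,\tilde u,w)$, where $v,w$ are taken at scale $N$ and $\tilde u$ is the part of $u$ with $2N\le|\zeta|\le9N$.

**Spatial localization.** At each time,
$$\int\Phi\,\mathcal T_\sigma(v,\tilde u,w)\,dz=\iint\mathcal T_\sigma(\chi_hv,\chi_h\tilde u,\Phi\chi_hw)\,dz\,dh+O(M^{-2}N^\varepsilon\gamma_N^2). \tag{13}$$
To see this, note that for any bounded symbol $\mu$, Young's inequality gives
$$\Big|\int e^{i\kappa x}\mathcal T_\mu(v,\tilde u,w)\,dz\Big|\lesssim\|\mu\|_\infty\|v\|_2\|\tilde u\|_2\|\hat w\|_1\lesssim\|\mu\|_\infty N^\varepsilon\gamma_N^2 .$$
The same holds with $\Phi w$ in place of $w$.

Moving $e^{i\kappa x}$ onto the third argument changes $\sigma$ by $O(|\kappa|)$. Since $\|\kappa\hat\Phi\|_1\lesssim M^{-2}$, moving $\Phi$ there costs the error in (13). (To justify the Fourier expansion, first multiply $\Phi$ by a wide band-limited cutoff.)

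Next, inserting the three factors $\chi_h$ and integrating in $h$ replaces $\sigma$ by an average of its translates by $O(N^{-2})$. The averaging measure has bounded variation and total mass $\int\chi^3=1$. This changes $\sigma$ by $O(N^{-2})$, which proves (13).

**The main term.** On the support of $\sigma$ we have $|\zeta_3|\lesssim M$. So we may replace $\Phi\chi_hw$ by $\Phi\,\Pi(\chi_hw)$, where $\Pi$ projects onto $|\zeta|\le CM$.

Fix $J$, and extend $\Phi|_J$ continuously so that it is constant in time on either side of $J$. The operator $\Phi\Pi$ is bounded on $X^{1,0}=L^2H^1$. It is also bounded on $X^{1,1}$, because
$$[\partial_t+\mathcal A,\Phi]=\Phi_t+3\Phi_x\partial_x^2+3\Phi_{xx}\partial_x+\Phi_{xxx}.$$
Here the first term maps $L^\infty H^1$ to $L^2H^1$, and the others are bounded on $L^2H^1$ at frequencies $O(M)$. By interpolation, $\Phi\Pi$ is bounded on $X^1$.

On $\Gamma$ we have $|\sigma|\lesssim\theta|\zeta_3|$. Apply (5), with $1_J$ on the third factor. The integral over $J$ of the main term in (13) is
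$$\lesssim N^{-1+\varepsilon}\int\|\chi_h\tilde u\|_{X^0(J)}\|\chi_hv\|_{X^0(J)}\|\chi_hw\|_{X^1(J)}\,dh .$$
Use Cauchy–Schwarz in $h$, then (11), (2), and Lemma 5 averaged over $t\in J$. Summing over $J\subset I$ and adding the error in (13), this piece contributes
$$\lesssim N^{-1+\varepsilon}\gamma_N\int_IB_N\,dt+|I|\,M^{-2}N^{2\varepsilon}\gamma_N^2 .$$
Since $I$ is a union of $O(1)$ $N$-intervals, $\int_IB_N\lesssim|I|^{1/2}\gamma_NS_k$. Now use $|I|\le M^{2-4\varepsilon}$ and $\gamma_N=(M/N)^k\gamma_M$, and sum the geometric series over $N\gtrsim M$. ∎

## 6. Fast waves pass slow waves only once

**Lemma 7.** $S_1+S_s\lesssim1$.

*Proof.* We bound $\gamma_M^{-1}\|B_M\|_{L^2(I)}$ for an $M$-interval $I$. For bounded $M$ this follows from $B_M\lesssim\gamma_M$. So let $M$ be large, and take $v,w,r,\chi_h$ at scale $M$. Put
$$\mathcal Q(w)=w^2+(w_x-\tfrac12w_y)^2+\tfrac34w_y^2,\qquad e=\mathcal Q(w)-\tfrac23w^3 .$$

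**Local conservation laws.** Let $\Phi(x)$ satisfy $|\Phi^{(j)}|\lesssim M^{-2j}$ for $0\le j\le3$. Then
$$\int\Phi\,\partial_t(v^2)=-3\int\Phi'v_x^2-2\int\Phi\,vP\partial(u^2)+O(M^{-2}\gamma_M^2), \tag{14}$$
$$\int\Phi\,\partial_te=-3\int\Phi'\mathcal Q(w_x)+2\int\Phi\,Lw\,\partial r+O\big(M^\varepsilon(M^{-2}+\|r\|_2)\big). \tag{15}$$
Identity (14) follows from Kato's identity
$$-2\int\Phi f\,\mathcal Af=-3\int\Phi'f_x^2+\int\Phi'''f^2.$$
For (15), write $w_t=-\mathcal Aw+F$ with $F=\partial(r-w^2)$, and apply Kato's identity to each square in $\mathcal Q(w)$. The remaining terms are
$$2\int\Phi\big[(Lw-w^2)F+w^2\mathcal Aw\big]-\int\Phi'(2w_x-w_y)F.$$
The square bracket equals
$$Lw\,\partial r-w^2\partial r+\partial\big(-w^2Lw+\tfrac12w^4+\tfrac13w^3\big).$$
Integrate by parts in all terms but the first, twice in the term $\partial(w^2Lw)$. The bounds $\|w\|_{H^1}\lesssim1$, $\|w\|_\infty\lesssim M^\varepsilon$ and $\|F\|_2\lesssim M\|r\|_2+M^\varepsilon$ give the error in (15).

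**The interaction functional.** Let $\Theta$ be a primitive of $\chi^2*\chi^2$. It is bounded, and
$$\Theta'\Big(\frac{x-x'}{M^2}\Big)=\int\chi_h(x)^2\chi_h(x')^2\,dh.$$
Define
$$\mathcal M(t)=\iint\Theta\Big(\frac{x-x'}{M^2}\Big)v(t,z)^2e(t,z')\,dz\,dz' .$$
Then $|\mathcal M|\lesssim\gamma_M^2$ and $\mathcal M'=\int\Phi_1\partial_t(v^2)+\int\Phi_2\partial_te$, where
$$\Phi_1(t,x)=\int\Theta\Big(\frac{x-x'}{M^2}\Big)e\,dz',\qquad\Phi_2(t,x')=\int\Theta\Big(\frac{x-x'}{M^2}\Big)v^2\,dz .$$

Both $\Phi_1$ and $\gamma_M^{-2}\Phi_2$ are $M$-weights. The spatial conditions follow from $\|e\|_1\lesssim1$ and $\|v\|_2\lesssim\gamma_M$. For the time derivatives, (14) and (15) give
$$|\partial_t\Phi_1|\lesssim1+M^2\|r\|_2,\qquad|\partial_t\Phi_2|\lesssim\gamma_M^2+\gamma_M\|P\partial(u^2)\|_2,$$
and we apply (10) and (2).

The first terms on the right of (14) and (15) contribute to $\mathcal M'$ the quantity
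$$-\frac3{M^2}\int\Big(\|\chi_hv_x\|_2^2\int\chi_h^2e-\|\chi_hv\|_2^2\int\chi_h^2\mathcal Q(w_x)\Big)dh. \tag{16}$$
Multiplication by $\chi_h$ shifts frequencies by at most $1$, and $|\chi_h'|\le\chi_h$. The supports of $p$ and $q$ therefore give, for $M\ge20$,
$$\|\chi_hv_x\|_2^2\ge(4.4M)^2\|\chi_hv\|_2^2,\qquad\int\chi_h^2\mathcal Q(w_x)\le(3.6M)^2\int\chi_h^2\mathcal Q(w).$$
Also $\int\chi_h^2\mathcal Q(w)\sim\|\chi_hw\|_{H^1}^2$ with absolute constants, while
$$\Big|\int\chi_h^2w^3\Big|\le\|w\|_2\|\chi_hw\|_4^2\lesssim\delta\|\chi_hw\|_{H^1}^2.$$
Hence $\int\chi_h^2e\ge0.9\int\chi_h^2\mathcal Q(w)$. Since $0.9\cdot4.4^2>3.6^2$, the quantity (16) is at most $-cB_M(t)^2$ for some $c>0$.

Now integrate $\mathcal M'$ over $I$. By (10), the errors in (14) and (15) contribute $O(|I|M^{-2+\varepsilon}\gamma_M^2)=O(\gamma_M^2)$. The two remaining terms are multiples of the fluxes (12). Apply Lemma 6 to the first with index $k$, and to the second with index $1$. This gives
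$$\int_IB_M^2\,dt\lesssim\gamma_M^2(1+S_k+S_1).$$
The same holds for the mirror image. Thus $S_k^2\lesssim1+S_k+S_1$. Both quantities are finite, so taking $k=1$ and then $k=s$ proves the lemma. ∎

**Proof of the Theorem.** Take a real even $p_0\in C_c^\infty(\mathbb R^2\setminus0)$ equal to $1$ on $1\le|\zeta|\le2$, and let $P_M$ have symbol $p_0(\zeta/M)$. Then
$$\frac d{dt}\|P_Mu\|_2^2=-2\int P_Mu\;P_M\partial(u^2).$$
Put $M_0=C_0T^{1/(2-4\varepsilon)}$, with $C_0$ large. For $M\ge M_0$ and integers $0\le n\le T$, Lemma 6 with $\Phi=1$ and Lemma 7 give
$$\|P_Mu(n)\|_2^2\le\|P_Mu_0\|_2^2+CM^{-2s-\varepsilon}Y_s^2 .$$
Multiply by $M^{2s}$ and sum over $M=2^jM_0$, $j\ge0$. Use the $H^1$ bound for frequencies below $M_0$, and (2) for non-integer times. We obtain
$$Y_s^2\lesssim M_0^{2(s-1)}+\|u_0\|_{H^s}^2+M_0^{-\varepsilon}Y_s^2 .$$
For $C_0$ large the last term is absorbed. Hence
$$\sup_{[0,T]}\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}+T^{(s-1)/(2-4\varepsilon)}\le\|u_0\|_{H^s}+T^\beta .$$

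For general $u_0\in H^s$, apply this to frequency truncations of $u_0$. The corresponding solutions converge to $u$ in $C([0,T],H^1)$. By weak compactness, both the last bound and the $X^s(J)$ bound in (2) pass to the limit. The latter gives $u\in C(\mathbb R,H^s)$. Undoing the scaling and the change of variables alters the constants by factors depending only on $s,\beta,A$. ∎
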